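\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\hW}{\widehat W}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\hc}{hc}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Whittaker modules over quantum groups]{Simple Whittaker modules, composition multiplicities and Serre quotients for quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Whittaker modules over the quantum group of a complex semisimple Lie algebra, at a parameter that is not a root of unity. We allow every character, singular or not, of every Sevostyanov twist of the positive part. We classify the simple Whittaker modules and express the composition multiplicities of standard Whittaker modules in terms of those of Verma modules. The multiplicities are obtained from an exact functor on the quantum category $\mc O$, an analogue of Backelin's functor. For integral weights, we prove that this functor is a Serre quotient functor.
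\end{abstract}

\maketitle
\tableofcontents

\noindent\textbf{MSC 2020:} 17B37, 17B10

\noindent\textbf{Keywords:} quantum group, Whittaker module, category $\mc O$, Backelin functor, Serre quotient.

\section{Introduction}

\subsection{Background}
Let $\g$ be a complex semisimple Lie algebra and $\mf n$ the nilradical of a Borel subalgebra. A \emph{Whittaker vector} in a $\g$-module is a vector on which $\mf n$ acts by a character $\zeta$. One calls $\zeta$ \emph{non-singular} if it is non-zero on every simple root vector. For such $\zeta$, Kostant \cite{Ko} proved that each central character supports exactly one simple module with a non-zero Whittaker vector.

For general $\zeta$ there are two basic problems. The first is to classify the simple modules. It was solved by McDowell \cite{Mc} and Mili\v{c}i\'c and Soergel \cite{MS} by means of \emph{standard Whittaker modules}, which are induced from Kostant's modules over a Levi subalgebra. The second is to find the composition factors of the standard modules. This was done in \cite{MS} for integral weights and by Backelin \cite{B} in general. Backelin's tool was an exact functor which takes a module in category $\mc O$ to a submodule of its completion. Chen, Cheng and Mazorchuk \cite{CCM} later identified this functor, for integral weights, with a Serre quotient functor onto a cokernel category.

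\subsection{Whittaker modules for quantum groups}
The quantum Serre relations prevent a character of the positive part of $U_q(\g)$ from being non-zero on two adjacent generators $E_i$ and $E_j$. Sevostyanov \cite{Se1} removed this obstruction by multiplying each $E_i$ by a suitable Cartan element. The resulting Whittaker vectors lead to the $q$-deformed Toda lattice; see \cite{Et,Se2}. Non-singular Whittaker modules over the formal deformation $U_h(\g)$ were introduced in \cite{Se2}. A Skryabin type equivalence between certain equivariant modules and modules over $q$-W-algebras is proved in \cite{Se3}.

Less is known about the two problems above. Ondrus \cite{On} treated $U_q(\mf{sl}_2)$. The simple Whittaker modules for singular characters of $U_q(\mf{sl}_3)$ were classified in \cite{XGZ} and \cite{GLX}. To our knowledge, both the classification problem and the multiplicity problem have remained open for general $\g$.

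The classical constructions need some changes here. The Cartan part of $U_q(\g)$ moves $\zeta$ along an infinite orbit, so a Whittaker module is not a single generalized eigenspace. Also, the completion of a Verma module has too many generalized eigenvectors. Already for $\mf{sl}_2$, the derivatives of the Whittaker vector with respect to $\zeta$ generate a module of infinite length.

\subsection{Goals}
In this paper we solve both problems for every semisimple $\g$, every $q$ that is not a root of unity, every twist and every character $\zeta$.

Let $I$ be the set of simple roots on which $\zeta$ does not vanish. To a character $\la$ of the Cartan part we attach a standard module $M(\la,\zeta)$ with simple top $L(\la,\zeta)$. We prove that the $L(\la,\zeta)$ exhaust the simple Whittaker modules (Theorem~\ref{thm:class}). They are parametrized by the orbit of $\la$ under a finite group $\hW_I$, together with the class of $\zeta$ in $\prod_{i\in I}\C^\times/q_i^{\Z}$. We work with the simply connected form of $U_q(\g)$ and deduce the classification for the other forms in Corollary~\ref{cor:lattice}.

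Next, we construct an exact functor on category $\mc O$ which sends Verma modules to standard Whittaker modules, and simple modules to simple modules or zero (Theorem~\ref{thm:functor}). As in \cite{B}, this expresses all composition multiplicities of $M(\la,\zeta)$ through those of the Verma module $M(\la)$ (Theorem~\ref{thm:mult}). For regular integral weights and transcendental $q$, they are values of Kazhdan--Lusztig polynomials. Unlike in the classical case, a composition factor may have a different Whittaker character, even up to the action of the Cartan part. Finally, we prove the quantum analogue of the Serre quotient theorem of \cite{CCM} (Theorem~\ref{thm:serre}).

All of this rests on Kostant's simplicity theorem for quantum Levi subalgebras. That statement is close in spirit to the results of \cite{Se2,Se3}, but we need it in our own setting and together with a freeness property, so we prove it directly. The proof combines a variant of Steinberg's basis \cite{St}, the Artin--Rees lemma, and a reduction to rank one similar to the one used for functional equations of Whittaker functions; cf.~\cite{CS}.

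\subsection{Structure of the paper}
Section~\ref{sect:prel} fixes notation and states the known results that we use. In Section~\ref{sect:nonsing}, we prove the simplicity theorem for non-singular characters. Section~\ref{sect:compl} describes the Whittaker vectors in completions of modules in category $\mc O$. Simple Whittaker modules are classified in Section~\ref{sect:simple}. In Section~\ref{sect:mult}, we construct the functor, solve the multiplicity problem and identify the Serre quotient.

\section{Preliminaries}\label{sect:prel}

All vector spaces are over $\C$. We fix $q\in\C^\times$ that is not a root of unity. We also fix a logarithm of $q$, so that rational powers of $q$ are defined.

\subsection{}
Let $\g$ be a semisimple Lie algebra with simple roots $\alpha_i$ and fundamental weights $\omega_i$, where $i\in\Pi$. Let $Q\subseteq P$ be the root and weight lattices, $W$ the Weyl group and $\rho=\sum_i\omega_i$. Normalize the invariant form so that short roots have square length $2$, and put $d_i=(\alpha_i,\alpha_i)/2$ and $q_i=q^{d_i}$.

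The algebra $U$ has generators $E_i,F_i$ and $K_\mu$, for $i\in\Pi$ and $\mu\in P$. We write $K_i=K_{\alpha_i}$. The relations are $K_0=1$, $K_\mu K_\nu=K_{\mu+\nu}$, the quantum Serre relations, and
\[
K_\mu E_i=q^{(\mu,\alpha_i)}E_iK_\mu,\quad K_\mu F_i=q^{-(\mu,\alpha_i)}F_iK_\mu,\quad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.
\]
As in \cite{Ja}, the $K_\mu$ are group-like, $\Delta(E_i)=E_i\otimes1+K_i\otimes E_i$ and $\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i$. Let $R$ be the span of the $K_\mu$, and let $T=\Hom(P,\C^\times)$ be its group of characters, called \emph{weights}. We embed $P$ into $T$ by $\eta\mapsto q^\eta$, where $q^\eta(\mu)=q^{(\eta,\mu)}$. In subscripts we abbreviate $q^\eta$ to $\eta$.

For $J\subseteq\Pi$, let $U_J^+$ and $U_J^-$ be generated by the $E_i$ and by the $F_i$ with $i\in J$, respectively. Set $B_J^\pm=RU_J^\pm$ and $U_J=U_J^-RU_J^+$, and let $Z_J$ be the center of $U_J$. Let $W_J$, $Q_J$ and $Q_J^+$ be the corresponding Weyl group, root lattice and positive cone, and put $P^J=\bigoplus_{j\notin J}\Z\omega_j$. A weight $\mu\in P$ is \emph{$J$-dominant} if $(\mu,\alpha_i)\ge0$ for all $i\in J$. By the PBW theorem, $U_J^-$ and $B_J^-$ are noetherian domains, and $U^-=U^-_\Pi$ is a free right $U_J^-$-module with a basis of weight vectors. Since $U_J$ has countable dimension, every simple $U_J$-module has a central character.

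\subsection{}
Put $t_\mu=q^{(\rho,\mu)}K_\mu$. Let $\hW_J$ be the group of automorphisms of $R$ generated by
\[
w:t_\mu\mapsto t_{w\mu}\quad(w\in W_J),\qquad \sigma_i:t_\mu\mapsto(-1)^{(\mu,\alpha_i^\vee)}t_\mu\quad(i\in J).
\]
It has order $2^{|J|}|W_J|$. We write $x\cdot\la$ for its action on $T$. If $x$ has image $w$ in $W_J$, then
\begin{equation}\label{eq:dot}
x\cdot(\la q^\eta)=(x\cdot\la)q^{w\eta}.
\end{equation}
Let $R'_J$ be the span of the $t_\mu$ with $\mu\in2P+P^J$, and set $R_J=R^{\hW_J}=(R_J')^{W_J}$. We use the following four known facts.

\begin{itemize}
\item[(F1)] The Harish-Chandra projection $U_J\to R$ restricts to an isomorphism $\hc:Z_J\to R_J$. Thus the characters $\la\circ\hc$ and $\mu\circ\hc$ of $Z_J$ agree if and only if $\mu\in\hW_J\cdot\la$.
\item[(F2)] Let $\nu\in P$ be $J$-dominant, and let $V_J(\nu)$ be the finite-dimensional simple $U_J$-module of highest weight $q^\nu$. The quantum trace gives an element $z_\nu\in Z_J$ with
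\[
z_\nu\in\sum_\eta\dim V_J(\nu)_\eta\;t_{2\eta}+\sum_{\eta,\beta}U^-_{-\beta}K_{2\eta+\beta}U^+_\beta .
\]
In the second sum, $0\ne\beta\in Q_J^+$, and both $\eta$ and $\eta+\beta$ are weights of $V_J(\nu)$.
\item[(F3)] The space $\mf v_J=\ad(U_J)K_{-2\rho}$ is finite-dimensional.
\item[(F4)] Let $\partial_i(r)=(r-t_{-2\alpha_i}s_i(r))/(1-t_{-2\alpha_i})$ be the Demazure operators on $R'_J$. Let $\partial$ be their product along a reduced word for the longest element of $W_J$. Then $(r,r')\mapsto\partial(rr')$ is a perfect pairing $R'_J\times R'_J\to R_J$ of free $R_J$-modules.
\end{itemize}

For (F1) and (F2), see \cite{Dr}, \cite[Chapter 6 and 8.30]{Ja} and \cite[7.1]{Jo}. For (F3), see \cite{JL}. These are usually stated for $J=\Pi$. The general case follows, since a finite enlargement of $P$ turns $U_J$ into a simply connected quantum group tensored with a Laurent polynomial ring. Fact (F4) is \cite[Proposition 1.6]{KL}, applied to the lattice $2P+P^J$ with simple roots $2\alpha_i$; see also \cite{HLS}.

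Note that $\mf v_J$ contains $E_iK_{-2\rho}$ and $F_iK_iK_{-2\rho}$, for $i\in J$. Hence $R$ and $\mf v_J$ generate $U_J$. For every $U_J$-module $X$, the action map $\mf v_J\otimes X\to X$ is $U_J$-linear.

\subsection{}
Let $\mc O_J$ be the category of finitely generated $U_J$-modules that are semisimple over $R$ and locally finite over $U_J^+$. For $\la\in T$, it contains the Verma module $M_J(\la)$, its simple top $L_J(\la)$ and its dual $\nabla_J(\la)$. Objects of $\mc O_J$ have finite length. Each of them is a quotient of a module with a Verma flag and, dually, embeds into a module with a $\nabla$-flag. We say that $\la$ is \emph{$J$-anti-dominant} if $M_J(\la)$ is simple. For $J=\Pi$, we write $\mc O$, $M(\la)$ and $L(\la)$. We denote by $\mc F$ the category of finite-dimensional weight $U$-modules with weights in $q^P$.

\subsection{}
Throughout the paper we fix a group homomorphism $\kappa:Q\to P$, the \emph{twist}, and put
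\[
e_i=E_iK_{\kappa(\alpha_i)},\qquad f_i=F_iK_{-\kappa(\alpha_i)}.
\]
Let $A_J$ and $N_J$ be the subalgebras generated by the $e_i$ and by the $f_i$ with $i\in J$. Their weight components are $U^+_\beta K_{\kappa(\beta)}$ and $U^-_{-\beta}K_{-\kappa(\beta)}$, for $\beta\in Q_J^+$, and $U_J=N_J\otimes R\otimes A_J$. Since $B_J^-$ is free over $N_J$, the algebra $N_J$ is a noetherian domain.

Let $\zeta:A_\Pi\to\C$ be a character. Its \emph{support} is $I=\{i\mid\zeta(e_i)\ne0\}$. For a module $X$ over $A_\Pi$ or over $A_I$, let $\Wh_\zeta(X)$ be the subspace on which that algebra acts by $\zeta$. Its elements are the \emph{Whittaker vectors of type $\zeta$}.

\begin{lem}\label{lem:div}
For $i,j\in I$, we have $(\kappa(\alpha_i),\alpha_j)\in d_i\Z$.
\end{lem}
\begin{proof}
Since $(P,\alpha_i)=d_i\Z$, it suffices to show that, for $i\ne j$, the integer $\theta_{ij}=(\kappa(\alpha_i),\alpha_j)-(\kappa(\alpha_j),\alpha_i)$ lies in $d_i\Z$. With $m=1-(\alpha_i^\vee,\alpha_j)$, the Serre relation reads
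\[
\sum_{k=0}^m(-1)^kq^{k\theta_{ij}}\begin{bmatrix}m\\k\end{bmatrix}_{q_i}e_i^{m-k}e_je_i^k=0.
\]
Applying $\zeta$ gives $\prod_{s=0}^{m-1}(1-q^{\theta_{ij}}q_i^{m-1-2s})=0$, and the claim follows.
\end{proof}

The same computation shows that characters with support $I$ exist exactly when $\theta_{ij}=\pm(\alpha_i,\alpha_j)$ for all distinct $i,j\in I$. This is the condition of \cite{Se1}. It holds for every $I$ if we order $\Pi$ and take $\kappa(\alpha_i)=\sum_{j<i}(\alpha_i,\alpha_j^\vee)\omega_j$. When it holds, the values $\zeta(e_i)\in\C^\times$, for $i\in I$, are arbitrary.

From now on, $I$ denotes the support of $\zeta$. The \emph{class} of $\zeta$ is
\[
[\zeta]=(\zeta(e_i))_{i\in I}\in\mathbb E_I:=\prod_{i\in I}\C^\times/q_i^{\Z}.
\]
If $w$ has type $\zeta$, then $K_\mu w$ has type $e_i\mapsto q^{-(\mu,\alpha_i)}\zeta(e_i)$. Every character of class $[\zeta]$ arises in this way. Define a homomorphism
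\[
\bar\kappa:T\to\mathbb E_I,\qquad \la\mapsto\big(\la(\kappa(\alpha_i))\big)_{i\in I}.
\]
By Lemma~\ref{lem:div}, $\bar\kappa$ is trivial on $q^{Q_I}$.

\section{Non-singular Whittaker modules}\label{sect:nonsing}

In this section and the next we work with $U_I$, for which $\zeta$ is non-singular. We write $A=A_I$, $N=N_I$, $B=B_I^+$, $B^-=B_I^-$, $a=[\zeta]$ and $h=|\hW_I|$. Both $P$ and $T$ are partially ordered by $Q_I^+$. For $\la\in T$, let $\chi_\la=\la\circ\hc$ be the corresponding character of $Z_I$. Define
\[
G_\zeta=U_I\otimes_A\C_\zeta,\qquad Y(\la)=Y(\la,\zeta)=G_\zeta/(\ker\chi_\la)G_\zeta .
\]
We denote by $v$ the vector $1\otimes1$ and its images in quotients. Up to isomorphism, $Y(\la,\zeta)$ depends only on $\hW_I\cdot\la$ and $[\zeta]$.

\begin{thm}\label{thm:kostant}
For every $\la\in T$, the $U_I$-module $Y(\la)$ is simple, and $\Wh_\zeta Y(\la)=\C v$. As an $N$-module, $Y(\la)$ is free of rank $h$.
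\end{thm}

The proof requires some preparation and is given in Section~\ref{sect:simplicity}.

\subsection{The category $\mc S(a)$}
Let $D_\zeta=B\otimes_A\C_\zeta=Rv$. Up to isomorphism, this $B$-module depends only on $a$. Let $\mc S(a)$ be the category of subquotients of direct sums of $B$-modules $V\otimes D_\zeta$, where $V$ is a finite-dimensional weight $B$-module with weights in $q^{Q_I}$. For a $B$-module $X$, let $X^a$ be its largest submodule in $\mc S(a)$. The functor $X\mapsto X^a$ is left exact, and $X^a$ contains $\Wh_\zeta(X)$.

For $V$ as above and $\mu\in P$, put $V[\mu]=\bigoplus_\beta V_\beta\otimes K_{\kappa(\beta)+\mu}v$. This subspace of $V\otimes D_\zeta$ is $A$-stable, because
\begin{equation}\label{eq:coprod}
\Delta(e_i)=e_i\otimes K_{\kappa(\alpha_i)}+K_iK_{\kappa(\alpha_i)}\otimes e_i .
\end{equation}
Since $K_\nu V[\mu]=V[\mu+\nu]$, we have, for each $\mu$,
\begin{equation}\label{eq:ind}
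V\otimes D_\zeta=\bigoplus_{\nu\in P}V[\nu]\cong B\otimes_AV[\mu].
\end{equation}

\begin{lem}\label{lem:S}
Let $X\in\mc S(a)$.
\begin{itemize}
\item[(1)] $X$ is locally finite over $A$, and its $A$-composition factors are characters of class $a$. In particular, $\Wh_\zeta(X)\ne0$ if $X\ne0$.
\item[(2)] Every $A$-linear map from $X$ to a $B$-module $X'$ has image in $(X')^a$.
\item[(3)] If $V$ is a finite-dimensional weight $B$-module with weights in $q^{\eta+Q_I}$, where $\eta\in P$, then $V\otimes X\in\mc S(a\bar\kappa(q^\eta))$.
\item[(4)] If $X'$ is a $U_I$-module, then $(X')^a$ is a $U_I$-submodule. In particular, $G_\zeta$ and $Y(\la)$ lie in $\mc S(a)$.
\end{itemize}
\end{lem}
\begin{proof}
By \eqref{eq:coprod}, the composition factors of $V[\mu]$ are the characters
\[
e_i\mapsto q^{(\alpha_i+\kappa(\alpha_i),\beta)-(\kappa(\beta)+\mu,\alpha_i)}\zeta(e_i),
\]
where $\beta\in Q_I$ is a weight of $V$. They have class $a$ by Lemma~\ref{lem:div}. This proves (1).

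The functor $B\otimes_A-$ is exact. By \eqref{eq:ind}, it sends $V\otimes D_\zeta$ to a direct sum of copies of $V\otimes D_\zeta$. Thus $B\otimes_AX\in\mc S(a)$, which gives (2).

By \eqref{eq:coprod}, we have $\C_\eta\otimes D_\zeta\cong D_{\zeta'}$ with $[\zeta']=a\bar\kappa(q^\eta)$. Hence $V\otimes V'\otimes D_\zeta\cong(V\otimes V'\otimes\C_{-\eta})\otimes D_{\zeta'}$, and (3) follows.

Finally, $\mf v_I\otimes(X')^a\in\mc S(a)$ by (3). So $(X')^a$ is stable under $\mf v_I$ and $R$, which proves (4).
\end{proof}

\subsection{Freeness}

\begin{prop}\label{prop:free}
The module $G_\zeta$ is free of rank $h$ over $N\otimes Z_I$.
\end{prop}
\begin{proof}
The vectors $K_\mu v$, for $\mu\in P$, form an $N$-basis of $G_\zeta$. We construct a second basis by a triangular change.

For $\xi\in P$, let $\xi^+$ be the $I$-dominant element of $W_I\xi$, and let $w_\xi\in W_I$ be the shortest element with $\xi=w_\xi\xi^+$. We have $(\xi+\xi')^+\le\xi^++(\xi')^+$, with equality if and only if $\xi=u\xi^+$ and $\xi'=u(\xi')^+$ for a common $u\in W_I$.

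Let $\nu\in\sum_{i\in I}\Z_{\ge0}\omega_i$. Since $U_\beta^+v\subseteq\C K_{-\kappa(\beta)}v$, we have $U^-_{-\beta}K_{2\eta+\beta}U_\beta^+v\subseteq NK_{2\eta+\beta}v$. If $\eta,\eta'$ are weights of $V_I(\nu)$, then $(\eta+\eta')^+\le2\nu$, with equality only when $\eta=\eta'\in W_I\nu$. Hence (F2) gives
\begin{equation}\label{eq:toda}
z_\nu v\in\sum_{\eta\in W_I\nu}t_{2\eta}v+\sum_{\xi^+<2\nu}NK_\xi v .
\end{equation}

Now let $\mu\in P$ and $w=w_\mu$. If $i\in I$ and $ws_i<w$, then $(\mu^+,\alpha_i^\vee)\ge1$. So we can write uniquely
\[
\mu^+=\mu_0+2\nu+\pi,\qquad\mu_0=\sum_{i\in I}m_i\omega_i,\quad\nu\in\sum_{i\in I}\Z_{\ge0}\omega_i,\quad\pi\in P^I,
\]
where $m_i\in\{1,2\}$ if $ws_i<w$, and $m_i\in\{0,1\}$ otherwise. Every such quadruple $(w,\mu_0,\nu,\pi)$ comes from exactly one $\mu$, and there are $h$ pairs $(w,\mu_0)$. By (F1), the elements $K_\pi z_\nu$ form a basis of $Z_I$. It therefore suffices to show that the vectors
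\[
y_\mu=K_{w\mu_0}K_\pi z_\nu v
\]
form an $N$-basis of $G_\zeta$.

Expand $y_\mu$ in the basis $K_{\mu'}v$, using \eqref{eq:toda}. Every $\mu'$ that occurs satisfies $(\mu')^+\le\mu^+$. In the case of equality, the coefficient is a non-zero scalar and $\mu'=u\mu^+$ for some $u\in w\,\mathrm{Stab}_{W_I}(\mu_0)$. The exponent $\mu'=\mu$ does occur. Now $w$ is the unique shortest element of $w\,\mathrm{Stab}_{W_I}(\mu_0)$, and $\mathrm{Stab}_{W_I}(\mu^+)\subseteq\mathrm{Stab}_{W_I}(\mu_0)$. So, in the case of equality, either $\mu'=\mu$ or $\ell(w_{\mu'})>\ell(w_\mu)$.

Write $\mu'\prec\mu$ if $(\mu')^+<\mu^+$, or if $(\mu')^+=\mu^+$ and $\ell(w_{\mu'})>\ell(w_\mu)$. We have shown that $y_\mu\in\C^\times K_\mu v+\sum_{\mu'\prec\mu}NK_{\mu'}v$. Each $\mu$ has finitely many predecessors, so the $y_\mu$ form a basis.
\end{proof}

\subsection{Coinvariants}
Let $\mf n$ be the ideal of $N$ generated by the $f_i$. For a $B^-$-module $X$, the space $H(X)=X/\mf nX$ is an $R$-module. We have $H(G_\zeta)=R$, with $Z_I$ acting through $\hc$. Thus $H(Y(\la))=R/R\mf m$, where $\mf m=\hc(\ker\chi_\la)$. This ring has dimension $h$, and the ideal $R\mf m$ is $\hW_I$-stable with zero set $\hW_I\cdot\la$. Hence, in the Grothendieck group of finite-dimensional $R$-modules,
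\begin{equation}\label{eq:H}
[H(Y(\la))]=\sum_{x\in\hW_I}[\C_{x\cdot\la}].
\end{equation}

\begin{lem}\label{lem:dich}
Let $X$ be a quotient of the $U_I$-module $Y(\la)$. Then either $H(X)=0$, or the map $H(Y(\la))\to H(X)$ is bijective.
\end{lem}
\begin{proof}
Write $H(X)=R/\mf a$, where $\mf a\supseteq R\mf m$. We first show that, for each $i\in I$, the ideal $\mf a$ is generated by elements of $R_{\{i\}}$.

Consider the $U_{\{i\}}$-module $G^i=U_{\{i\}}\otimes_{\C[e_i]}\C_\zeta$. The Casimir element
\[
F_iE_i+(q_iK_i+q_i^{-1}K_i^{-1})/(q_i-q_i^{-1})^2
\]
lies in $Z_{\{i\}}$, and $E_iv\in\C^\times K_{-\kappa(\alpha_i)}v$. Hence $F_iv\in RZ_{\{i\}}v$, and so $G^i=RZ_{\{i\}}v$. As $K_\pi\in Z_{\{i\}}$ for $\pi\in P^{\{i\}}$, we obtain
\[
G^i=\bigoplus_{n\in\Z}K_{n\omega_i}Z_{\{i\}}v,
\]
where $e_i$ acts on the $n$-th summand by $q_i^{-n}\zeta(e_i)$. These scalars are distinct. Consequently, every submodule of $G^i$ has the form $\mf bG^i$, for an ideal $\mf b$ of $Z_{\{i\}}$.

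The subspace $X'=\sum_{j\in I\setminus\{i\}}U_I^-F_jX$ is $U_{\{i\}}$-stable, since $E_i$ commutes with these $F_j$. As $X=U_I^-Rv$, the $U_{\{i\}}$-module $X/X'$ is generated by $v$, so $X/X'\cong G^i/\mf bG^i$ for some $\mf b$. Factoring out the image of $F_i$ gives $\mf a=R\hc(\mf b)$, as claimed.

It follows that $\mf a$ is stable under every $\sigma_i$. Thus $\mf a$ is generated by $\mf a'=\mf a\cap R_I'$. Since $R=R'_{\{i\}}\oplus R'_{\{i\}}t_{\omega_i}$, the ideal $\mf a\cap R'_{\{i\}}$ of $R'_{\{i\}}$ is also generated by elements of $R_{\{i\}}$. The operator $\partial_i$ on $R'_{\{i\}}$ is $R_{\{i\}}$-linear, so it preserves this ideal. Hence $\mf a'$ is stable under all $\partial_i$.

Suppose that $\mf a\ne R\mf m$, and choose $r\in\mf a'\setminus R'_I\mf m$. By (F4), there is $r'\in R'_I$ with $\partial(rr')\notin\mf m$. But $\partial(rr')\in\mf a\cap R_I$, and $\mf m$ is maximal in $R_I$. Therefore $\mf a=R$.
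\end{proof}

\subsection{Simplicity}\label{sect:simplicity}

\begin{proof}[Proof of Theorem~\ref{thm:kostant}]
Put $Y=Y(\la)$. By Proposition~\ref{prop:free}, $Y$ is free of rank $h$ over $N$. In particular, $\bigcap_k\mf n^kY=0$. Choose a maximal element $\la_0$ of $\hW_I\cdot\la$, and let $H_0\ne0$ be the generalized $\la_0$-weight space of $H(Y)$. We claim that every non-zero $\varphi\in\End_{U_I}(Y)$ acts injectively on $H_0$.

Let $X=\varphi(Y)$. As $X$ is a non-zero submodule of $Y$, we have $X\ne\mf nX$. By Lemma~\ref{lem:dich}, $\varphi$ induces a bijection $H(Y)\to H(X)$. It remains to show that $\la_0$ is not a weight of the kernel $(X\cap\mf nY)/\mf nX$ of the map $H(X)\to H(Y)$.

Grade $N$ by height. Then $\mf n^k=N_{\ge k}$, and the Rees ring $\bigoplus_{k\in\Z}N_{\ge k}\tau^k$ is isomorphic to the polynomial ring $N[\tau^{-1}]$. It is therefore noetherian, and the usual Artin--Rees argument gives $X\cap\mf n^kY\subseteq\mf nX$ for some $k$. So our kernel is a subquotient of the $R$-module $\mf nY/\mf n^kY$. Each weight of this module is strictly smaller than some weight of $H(Y)$, and hence differs from $\la_0$. This proves the claim.

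Now let $\varphi\in\End_{U_I}(Y)$ be arbitrary, and let $s$ be an eigenvalue of $\varphi$ on $H_0$. The claim forces $\varphi-s=0$. Thus $\Wh_\zeta(Y)\cong\End_{U_I}(Y)$ is one-dimensional. By Lemma~\ref{lem:S}, every non-zero submodule of $Y$ meets $\Wh_\zeta(Y)=\C v$ non-trivially. Hence $Y$ is simple.
\end{proof}

By Lemma~\ref{lem:S}(1), every simple $U_I$-module in $\mc S(a)$ is isomorphic to some $Y(\la)$.

\section{Whittaker vectors in completions}\label{sect:compl}

\subsection{Tensor products}

\begin{lem}\label{lem:tensor}
Let $\mu\in Q_I$ be $I$-dominant and $V=V_I(\mu)$. Then $V\otimes Y(\la)$ has finite length. Its composition factors are the $Y(\la q^\eta)$, where $\eta$ runs over the weights of $V$, counted with multiplicity.
\end{lem}
\begin{proof}
A $B^-$-stable flag in $V$ gives a filtration of $V\otimes Y(\la)$ by $B^-$-submodules, with subquotients $\C_\eta\otimes Y(\la)$. These are free of rank $h$ over $N$. So $V\otimes Y(\la)$ is finitely generated over $N$. By \eqref{eq:H}, \eqref{eq:dot} and the $W_I$-invariance of the character of $V$,
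\begin{equation}\label{eq:HV}
[H(V\otimes Y(\la))]=\sum_{\eta}\sum_{x\in\hW_I}\dim V_\eta\,[\C_{(x\cdot\la)q^\eta}]=\sum_\eta\dim V_\eta\,[H(Y(\la q^\eta))].
\end{equation}

Every non-zero submodule $X$ of $V\otimes Y(\la)$ is finitely generated over $N$ and lies in $\mc S(a)$. It therefore maps onto some $Y(\la')$, and the kernel has smaller rank over $N$. Hence $V\otimes Y(\la)$ has finite length. Its composition factors are $N$-free, so $H$ is additive along a composition series. The classes \eqref{eq:H} of distinct orbits are linearly independent, and the lemma follows from \eqref{eq:HV}.
\end{proof}

\subsection{Dual Verma modules}
For $M\in\mc O_I$, the completion $\ov M=\prod_{\mu}M_\mu$ is a $U_I$-module. We write $\ov\nabla(\la)$ for the completion of $\nabla_I(\la)$. It is the coinduced module $\Hom_{B^-}(U_I,\C_\la)$, which we may identify with $A^*$. Composition with the evaluation $\mathrm{ev}$ at $1$ gives
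\begin{equation}\label{eq:frob}
\begin{aligned}
\Hom_{U_I}(X,\ov\nabla(\la))&=\Hom_{B^-}(X,\C_\la),\\
\Hom_B(X,\ov\nabla(\la))&=\Hom_R(X,\C_\la),\\
\Hom_A(X,\ov\nabla(\la))&=X^*.
\end{aligned}
\end{equation}
In particular, $\ov\nabla(\la)$ is an injective $A$-module, and it has a one-dimensional space of Whittaker vectors of each type. The center acts on it by $\chi_\la$. By Theorem~\ref{thm:kostant}, $\Wh_\zeta\ov\nabla(\la)$ generates a copy of $Y(\la)$, which we identify with $Y(\la)$. This copy contains all Whittaker vectors whose type has class $a$.

\begin{prop}\label{prop:nabla}
Let $\la\in T$.
\begin{itemize}
\item[(1)] We have $\ov\nabla(\la)^a=Y(\la)$.
\item[(2)] Every inclusion $Y(\la)\subseteq X$ in $\mc S(a)$ splits over $A$.
\item[(3)] If $X\in\mc S(a)$ is a $U_I$-module of finite length, then its length equals $\dim\Wh_\zeta(X)$.
\end{itemize}
\end{prop}
\begin{proof}
We first prove (1) when $\la$ is minimal in $\hW_I\cdot\la$. Since $\ov\nabla(\la)$ is injective over $A$, the module $\ov\nabla(\la)^a$ lies in the sum of the images of all $A$-linear maps from the modules $V[\nu]$. By \eqref{eq:ind}, it suffices to show that every $B$-linear map $\Phi:V\otimes D_\zeta\to\ov\nabla(\la)$ has image in $Y(\la)$. By \eqref{eq:frob} and linearity, we may assume that $\mathrm{ev}\circ\Phi=\phi\otimes\psi$, where $\phi:V\to\C_\eta$ and $\psi:D_\zeta\to\C_{\la q^{-\eta}}$ are $R$-linear and $\eta\in Q_I$.

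Choose $\mu\in Q_I$ with all $(\mu,\alpha_i^\vee)$, $i\in I$, large. Let $\phi_\mu:V_I(\mu)\to\C_\mu$ be the projection onto the highest weight space. By \eqref{eq:frob}, $\phi$ and $\phi_\mu\otimes1$ define $B$-linear maps
\[
V\longrightarrow\ov\nabla(q^\eta)\longleftarrow V_I(\mu)\otimes\C_{\eta-\mu}.
\]
The second map is injective. It is bijective on the weight space $q^{\eta-\beta}$ whenever $\dim V_I(\mu)_{\mu-\beta}=\dim U^-_{-\beta}$. For large $\mu$, its image therefore contains that of the first map. Thus $\phi$ factors through $\phi_\mu\otimes1$ by a $B$-linear map. Since $\C_{\eta-\mu}\otimes D_\zeta\cong D_\zeta$, we may assume that $V=V_I(\mu)$, $\eta=\mu$ and $\phi=\phi_\mu$.

By \eqref{eq:frob}, $\psi$ is the composition of a $B$-linear map $D_\zeta\to Y(\la q^{-\mu})$ with $\mathrm{ev}$. The functional $\phi_\mu\otimes\mathrm{ev}$ on $V_I(\mu)\otimes Y(\la q^{-\mu})$ is $B^-$-linear. Hence $\Phi$ factors through a $U_I$-linear map
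\[
V_I(\mu)\otimes Y(\la q^{-\mu})\longrightarrow\ov\nabla(\la).
\]
By Lemma~\ref{lem:tensor}, the source has composition factors $Y(\la q^{-\beta})$ with $\beta\in Q_I^+$, and $\beta=0$ occurs once. By the minimality of $\la$, only this one factor has central character $\chi_\la$. So the image is zero or simple. If it is non-zero, it contains a non-zero Whittaker vector of type $\zeta$, and hence equals $Y(\la)$. This proves (1) for minimal $\la$.

In (2), we may assume that $\la$ is minimal, since $Y(\la)$ depends only on the orbit. The inclusion $Y(\la)\subseteq\ov\nabla(\la)$ extends to an $A$-linear map $X\to\ov\nabla(\la)$. By Lemma~\ref{lem:S}(2), its image lies in $\ov\nabla(\la)^a=Y(\la)$. This proves (2).

For arbitrary $\la$, Claim (2) gives an $A$-stable complement to $Y(\la)$ in $\ov\nabla(\la)^a$. This complement has no $A$-eigenvector of class $a$, so it is zero by Lemma~\ref{lem:S}(1). This proves (1) in general. Claim (3) follows from (2) and Theorem~\ref{thm:kostant}, by induction on the length.
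\end{proof}

\subsection{Exactness}

\begin{prop}\label{prop:exact}
The functor $M\mapsto\ov M^a$ from $\mc O_I$ to $U_I$-modules is exact. It sends $M_I(\la)$ to $Y(\la)$. It sends $L_I(\la)$ to $Y(\la)$ if $\la$ is $I$-anti-dominant, and to zero otherwise.
\end{prop}
\begin{proof}
If $\la$ is $I$-anti-dominant, then $L_I(\la)=\nabla_I(\la)$, and Proposition~\ref{prop:nabla} applies.

Otherwise, $L_I(\la)$ is a proper submodule of $\nabla_I(\la)$. So there is a non-zero $x\in A$, of some weight $\beta$, at which all functionals in $\ov{L_I(\la)}\subseteq A^*$ vanish. Let $V$ be the quotient of $B\otimes_R\C_{q^0}\cong A$ by the weight spaces of height greater than that of $\beta$. By \eqref{eq:coprod}, the component of $x(1\otimes v)\in V\otimes D_\zeta$ in $V_\beta\otimes D_\zeta$ is $x\otimes K_{\kappa(\beta)}v\ne0$. Choose a functional on $V\otimes D_\zeta$ that is non-zero at $x(1\otimes v)$. The corresponding $A$-linear map sends $1\otimes v$ to an element of $\ov\nabla(\la)^a=Y(\la)$ that does not vanish at $x$. Thus $Y(\la)\not\subseteq\ov{L_I(\la)}$. Since $Y(\la)$ is simple, we get $\ov{L_I(\la)}^a=0$.

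Let $r(M)$ be the rank of $M$ over $U_I^-$. This is an additive function on $\mc O_I$. It equals $1$ on Verma modules, hence on their duals, and $0$ on proper quotients of Verma modules. Let $l(M)$ be the length of $\ov M^a$. We have shown that $l=r$ on simple modules, so $l(M)\le r(M)$ by left exactness.

If $M'$ has a $\nabla$-flag, then $\ov{M'}$ is a direct sum of $r(M')$ copies of $A^*$ as an $A$-module. Hence $l(M')=r(M')$ by Proposition~\ref{prop:nabla}(3). Embedding an arbitrary $M$ into such an $M'$, we obtain
\[
r(M')=l(M')\le l(M)+l(M'/M)\le r(M)+r(M'/M)=r(M').
\]
So $l=r$ on $\mc O_I$. In particular, $l$ is additive, and our left exact functor is exact. Finally, $\ov{M_I(\la)}^a$ has length one and central character $\chi_\la$, so it is isomorphic to $Y(\la)$.
\end{proof}

\section{Simple and standard Whittaker modules}\label{sect:simple}

\subsection{Standard modules}\label{sect:std}
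We return to the algebra $U$. The parabolic subalgebra $\mc P=U_IU_\Pi^+$ maps onto $U_I$ by sending $E_j$ to $0$, for $j\notin I$. We define the \emph{standard Whittaker module}
\[
M(\la,\zeta)=U\otimes_{\mc P}Y(\la,\zeta).
\]
It is graded by $Q/Q_I$. We call the graded pieces \emph{layers}. They are the joint eigenspaces of the $K_\pi$ with $\pi\in P^I$, so every submodule is graded. The top layer is the simple $U_I$-module $Y(\la,\zeta)$, and it generates $M(\la,\zeta)$. Hence $M(\la,\zeta)$ has a unique simple quotient $L(\la,\zeta)$.

For a $U$-module $X$, consider the $U_I$-submodule
\[
X^\natural=\{x\in X\mid E_jU_Ix=0\text{ for all }j\notin I\}.
\]
It contains $\Wh_\zeta(X)$. Indeed, if $w\in\Wh_\zeta(X)$, then $U_Iw=U_I^-Rw$, and each $E_j$ with $j\notin I$ commutes with $U_I^-$ and kills $Rw$. If $X$ is $L(\la,\zeta)$ or $L(\la)$, then $X^\natural$ is the top layer, since a non-zero element of $X^\natural$ in a lower layer would generate a proper submodule.

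\subsection{Classification}

\begin{thm}\label{thm:class}
Let $\zeta$ and $\zeta'$ be characters of $A_\Pi$, with supports $I$ and $I'$.
\begin{itemize}
\item[(1)] Every simple $U$-module $X$ with $\Wh_\zeta(X)\ne0$ is isomorphic to $L(\la,\zeta)$, for some $\la\in T$. Moreover, $\dim\Wh_\zeta L(\la,\zeta)=1$.
\item[(2)] We have $L(\la,\zeta)\cong L(\mu,\zeta')$ if and only if $I=I'$, $[\zeta]=[\zeta']$ and $\mu\in\hW_I\cdot\la$.
\end{itemize}
\end{thm}
\begin{proof}
Write a central element $z\in Z_\Pi$ as $z'+z''$, with $z'\in U_I$ and $z''\in\sum_{j\notin I}UE_jU_I$. Then $z$ acts as $z'$ on $X^\natural$, for every $U$-module $X$. Taking $X=U\otimes_{\mc P}U_I$ shows that $z'\in Z_I$. Also, $\hc(z')=\hc(z)$. Since $R$ is finite over $R_\Pi$, the algebra $Z_I$ is finite over $\{z'\mid z\in Z_\Pi\}$.

Let $X$ be simple and $0\ne w\in\Wh_\zeta(X)$. As $X$ has a central character, $Z_Iw$ is a finite-dimensional subspace of $\Wh_\zeta(X)$. So we may assume that $Z_I$ acts on $w$ by some $\chi_\la$. Then $U_Iw\cong Y(\la,\zeta)$ as a $\mc P$-module, and $X$ is a quotient of $M(\la,\zeta)$. The dimension statement follows from Section~\ref{sect:std} and Theorem~\ref{thm:kostant}. This proves (1).

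The module $X=L(\la,\zeta)$ determines $I$, as the set of those $i$ for which $e_i$ is not locally nilpotent. It then determines $X^\natural=Y(\la,\zeta)$. This gives $\chi_\la$, and it gives $[\zeta]$ by Lemma~\ref{lem:S}(1). Conversely, these data determine $Y(\la,\zeta)$ and hence $X$. This proves (2).
\end{proof}

Now let $\Lambda$ be a lattice with $Q+\kappa(Q)\subseteq\Lambda\subseteq P$. Let $U(\Lambda)\subseteq U$ be generated by all $E_i$, $F_i$ and the $K_\mu$ with $\mu\in\Lambda$. Put $\Omega=\Hom(P/\Lambda,\C^\times)\subseteq T$, and let $L_\Lambda(\la,\zeta)=U(\Lambda)v\subseteq L(\la,\zeta)$.

\begin{cor}\label{cor:lattice}
The simple $U(\Lambda)$-modules with a non-zero Whittaker vector of type $\zeta$ are exactly the $L_\Lambda(\la,\zeta)$. We have $L_\Lambda(\la,\zeta)\cong L_\Lambda(\mu,\zeta)$ if and only if $\mu\in\hW_I\cdot(\Omega\la)$.
\end{cor}
\begin{proof}
The algebra $U$ is a crossed product of $U(\Lambda)$ with the finite abelian group $P/\Lambda$, so Clifford theory applies. Simple $U$-modules are semisimple over $U(\Lambda)$, and every simple $U(\Lambda)$-module occurs in one of them. Two simple $U$-modules share a constituent if and only if they differ by an automorphism $K_\mu\mapsto g(\mu)K_\mu$, $g\in\Omega$, fixing all $E_i$ and $F_i$. This automorphism takes $L(\la,\zeta)$ to $L(g\la,\zeta)$. Since $\Wh_\zeta L(\la,\zeta)=\C v$, exactly one summand in a decomposition of $L(\la,\zeta)$ into simple $U(\Lambda)$-modules has a non-zero Whittaker vector of type $\zeta$. This summand is $L_\Lambda(\la,\zeta)$, and the corollary follows from Theorem~\ref{thm:class}.
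\end{proof}

\section{The multiplicity problem}\label{sect:mult}

\subsection{The quantum Backelin functor}
For $M\in\mc O$ and a coset $C\in T/q^{Q_I}$, let $M_C=\bigoplus_{\mu\in C}M_\mu$. For $j\notin I$, let $\mf v^j$ be the part of $\mf v_\Pi$ with weights in $q^{-\alpha_j+Q_I}$. It is an $\ad(U_I)$-module containing $F_jK_jK_{-2\rho}$. If $M$ has highest weight $\la$ and $\la\notin C$, then the action therefore gives a surjection of $U_I$-modules
\begin{equation}\label{eq:layers}
\bigoplus_{j\notin I}\mf v^j\otimes M_{Cq^{\alpha_j}}\twoheadrightarrow M_C .
\end{equation}
By induction on the depth of the layer, $M_C\in\mc O_I$ for highest weight modules, and hence for all $M\in\mc O$.

The space $\widehat M=\bigoplus_C\ov{M_C}$ is a $U$-module. For $c\in\mathbb E_I$, define
\[
\Gamma_c(M)=\bigoplus_{C\in T/q^{Q_I}}\big(\ov{M_C}\big)^{c\,\bar\kappa(C)}\subseteq\widehat M .
\]

\begin{thm}\label{thm:functor}
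Let $c\in\mathbb E_I$.
\begin{itemize}
\item[(1)] $\Gamma_c$ is an exact functor from $\mc O$ to $U$-modules. For $V\in\mc F$, we have $\Gamma_c(V\otimes M)=V\otimes\Gamma_c(M)$ inside $V\otimes\widehat M$.
\item[(2)] Let $\la\in T$ and $[\zeta]=c\,\bar\kappa(\la)$. Then $\Gamma_c(M(\la))\cong M(\la,\zeta)$, and
\[
\Gamma_c(L(\la))\cong\begin{cases}L(\la,\zeta),&\text{if $\la$ is $I$-anti-dominant;}\\0,&\text{otherwise.}\end{cases}
\]
\end{itemize}
\end{thm}
\begin{proof}
By Proposition~\ref{prop:exact}, $\Gamma_c$ is an exact functor to $U_I$-modules. Lemma~\ref{lem:S}(3) gives $V\otimes\Gamma_c(M)\subseteq\Gamma_c(V\otimes M)$. Likewise, $V^*\otimes\Gamma_c(V\otimes M)$ lies in $\Gamma_c(V^*\otimes V\otimes M)$, which the evaluation $V^*\otimes V\to\C$ maps to $\Gamma_c(M)$. This gives the reverse inclusion. Applying $\Gamma_c$ to the action map $\mf v_\Pi\otimes M\to M$, we see that $\Gamma_c(M)$ is stable under $\mf v_\Pi$, and hence under $U$. This proves (1).

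Let $M$ be a module of highest weight $\la$. By \eqref{eq:layers}, Claim (1) and Proposition~\ref{prop:exact}, each lower layer $\Gamma_c(M)_C$ equals $\sum_{j\notin I}\mf v^j\,\Gamma_c(M)_{Cq^{\alpha_j}}$. Thus $\Gamma_c(M)$ is generated by its top layer.

For $M=M(\la)$, the top layer is $Y(\la,\zeta)$ by Proposition~\ref{prop:exact}. We obtain a surjection $M(\la,\zeta)\to\Gamma_c(M(\la))$. Let $\{y_k\}$ be a basis of weight vectors of $U^-$ as a right $U_I^-$-module. Then $M(\la,\zeta)=\bigoplus_ky_k\otimes Y(\la,\zeta)$ and $M(\la)=\bigoplus_ky_kM_I(\la)$. If a finite sum $\sum_ky_km_k$ with $m_k\in\ov{M_I(\la)}$ vanishes, then comparing weight components gives $m_k=0$ for all $k$. So our surjection is also injective.

For $M=L(\la)$, the top layer of $M$ is $L_I(\la)$. If $\la$ is not $I$-anti-dominant, then the top layer of $\Gamma_c(M)$ is zero, and so $\Gamma_c(M)=0$. Otherwise, $\Gamma_c(M)$ is a non-zero quotient of $M(\la,\zeta)$. Let $X$ be a non-zero submodule of it, and take $x\ne0$ in a maximal non-zero layer of $X$. Then $x\in X^\natural$, so all weight components of $x$ lie in $L(\la)^\natural$. By Section~\ref{sect:std}, $x$ lies in the top layer, and hence generates $\Gamma_c(M)$. Thus $\Gamma_c(M)$ is simple, and (2) follows.
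\end{proof}

\subsection{Composition multiplicities}

\begin{thm}\label{thm:mult}
Let $\zeta$ be a character with support $I$, and let $\la\in T$. Then $M(\la,\zeta)$ has finite length. Its composition factors have the form $L(\mu,\zeta')$, where $\zeta'$ has support $I$, and
\[
[M(\la,\zeta):L(\mu,\zeta')]=\sum_\nu\,[M(\la):L(\nu)].
\]
The sum is over the $I$-anti-dominant $\nu\in\hW_I\cdot\mu$ such that $[\zeta']=[\zeta]\,\bar\kappa(\nu\la^{-1})$.
\end{thm}
\begin{proof}
Take $c=[\zeta]\,\bar\kappa(\la)^{-1}$ and apply $\Gamma_c$ to a composition series of $M(\la)$. The result follows from Theorems~\ref{thm:functor} and \ref{thm:class}(2).
\end{proof}

In the rest of the paper, we identify $\la\in P$ with $q^\la$. Evaluating on the elements $t_{2\eta}$ shows that $\la,\mu\in P$ lie in the same $\hW_J$-orbit if and only if $\mu=w\cdot\la=w(\la+\rho)-\rho$, for some $w\in W_J$. It follows that $\mu\in P$ is $I$-anti-dominant exactly when $(\mu+\rho,\alpha_i)\le0$ for all $i\in I$. Indeed, such a $\mu$ is minimal in $W_I\cdot\mu$, while in all other cases a power of some $F_i$ produces a singular vector in $M_I(\mu)$.

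Put $M_c(\la)=\Gamma_c(M(\la))$ and $L_c(\la)=\Gamma_c(L(\la))$. By Theorem~\ref{thm:class}, the simple modules $L_c(\mu)$, for $I$-anti-dominant $\mu\in P$, are pairwise non-isomorphic. So, for such $\mu$ and every $M\in\mc O$ with weights in $P$,
\begin{equation}\label{eq:intmult}
[\Gamma_c(M):L_c(\mu)]=[M:L(\mu)].
\end{equation}

\begin{cor}
Suppose that $q$ is transcendental. Let $\la\in P$ be dominant, and let $x,y\in W$, with $y$ the longest element of $W_Iy$. Then
\[
[M_c(x\cdot\la):L_c(y\cdot\la)]=P_{x,y}(1),
\]
where $P_{x,y}$ is the Kazhdan--Lusztig polynomial.
\end{cor}
\begin{proof}
For transcendental $q$, Verma modules of integral highest weight have the same composition multiplicities as for $\g$; see \cite[Section 6]{AM}. Now use \eqref{eq:intmult} and the Kazhdan--Lusztig conjecture, proved in \cite{BB,BK}.
\end{proof}

\subsection{The functor $\Gamma_c$ as a Serre quotient}
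Let $\mc O^{\mathrm{int}}\subseteq\mc O$ consist of the modules with weights in $P$. Let $\mc I$ be its Serre subcategory generated by the $L(\mu)$ for which $\mu$ is not $I$-anti-dominant. Put $\nu=-\sum_{i\in I}\omega_i$, so that $\nu+\rho$ is dominant with stabilizer $W_I$. Following \cite{MS,CCM}, let $\mc W_c$ be the full subcategory of $U$-modules consisting of the cokernels of maps $V_1\otimes M_c(\nu)\to V_0\otimes M_c(\nu)$, where $V_0,V_1\in\mc F$.

\begin{thm}\label{thm:serre}
The functor $\Gamma_c$ induces an equivalence $\mc O^{\mathrm{int}}/\mc I\xrightarrow{\ \cong\ }\mc W_c$.
\end{thm}

The weight $\nu$ is maximal in $W\cdot\nu$, so $M(\nu)$ is the projective cover of $L(\nu)$ in $\mc O^{\mathrm{int}}$. Hence all $V\otimes M(\nu)$, for $V\in\mc F$, are projective. The proof of the theorem uses the following lemma, whose argument is modeled on \cite{BG}.

\begin{lem}\label{lem:proj}
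\begin{itemize}
\item[(1)] For $V\in\mc F$ and $M\in\mc O^{\mathrm{int}}$, the functor $\Gamma_c$ gives a bijection
\[
\Hom_U(V\otimes M(\nu),M)\to\Hom_U(V\otimes M_c(\nu),\Gamma_c(M)).
\]
\item[(2)] A weight $\mu\in P$ is $I$-anti-dominant if and only if $L(\mu)$ is a quotient of $V\otimes M(\nu)$, for some $V\in\mc F$.
\end{itemize}
\end{lem}
\begin{proof}
By adjunction and Theorem~\ref{thm:functor}(1), it suffices to prove (1) for trivial $V$. The image of a non-zero map $M(\nu)\to M$ has $L(\nu)$ as a quotient, and $L_c(\nu)\ne0$. So the map in (1) is injective. Since $M_c(\nu)$ has simple top $L_c(\nu)$, equation \eqref{eq:intmult} gives
\[
\dim\Hom_U(M_c(\nu),\Gamma_c(M))\le[M:L(\nu)]=\dim\Hom_U(M(\nu),M).
\]
This proves (1).

If $L(\mu)$ is a quotient of some $V\otimes M(\nu)$, then $L_c(\mu)\ne0$ by (1), so $\mu$ is $I$-anti-dominant. Conversely, let $\mu$ be $I$-anti-dominant, and let $V$ be simple with extremal weight $\mu-\nu$. Consider the summand of $V\otimes M(\nu)$ with the generalized central character of $M(\mu)$. It has a Verma flag in which $M(\mu)$ occurs. Suppose that $M(\mu-\gamma)$ also occurs, with $\gamma\in Q_\Pi^+$. Then $|\mu-\gamma+\rho|=|\mu+\rho|$ and $|\mu-\gamma-\nu|\le|\mu-\nu|$. Subtracting the squares gives $(\gamma,\nu+\rho)\le0$, and so $\gamma\in Q_I^+$. Then $|\gamma|^2=2(\gamma,\mu+\rho)\le0$, and hence $\gamma=0$. Thus $\mu$ is minimal among the highest weights in the flag, and $M(\mu)$ is a quotient of $V\otimes M(\nu)$.
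\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:serre}]
The functor $\Gamma_c$ is exact and kills $\mc I$, so it factors through the quotient. Let $M\in\mc O^{\mathrm{int}}$. The sum of the images of all maps from the modules $V\otimes M(\nu)$ to $M$ is the image of one such map. By Lemma~\ref{lem:proj}(2) and projectivity, its cokernel lies in $\mc I$. Repeating this with the kernel, we obtain a complex
\[
V_1\otimes M(\nu)\to V_0\otimes M(\nu)\to M\to0
\]
that is exact modulo $\mc I$. In particular, $\Gamma_c(M)\in\mc W_c$.

Each $V\otimes M(\nu)$ is projective and has no non-zero quotient in $\mc I$. So morphisms out of it are the same in $\mc O^{\mathrm{int}}$ and in $\mc O^{\mathrm{int}}/\mc I$. Lemma~\ref{lem:proj}(1) and the five lemma now show that the induced functor is fully faithful. By Lemma~\ref{lem:proj}(1) again, every map $V_1\otimes M_c(\nu)\to V_0\otimes M_c(\nu)$ comes from $\mc O^{\mathrm{int}}$, and hence so does its cokernel.
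\end{proof}

\subsection{Examples}

\begin{ex}
Let $\g=\mf{sl}_3$, $\kappa=0$ and $I=\{1\}$. Then $R_I=\C[t_{\alpha_1}+t_{-\alpha_1},\,t_{\omega_2}^{\pm1}]$. By Theorem~\ref{thm:class}, the simple Whittaker modules of a fixed type $\zeta$ are parametrized by $\C\times\C^\times$. This is the case treated in \cite{XGZ}. Corollary~\ref{cor:lattice}, with $\Lambda=Q$, gives the classification for the adjoint form; cf.~\cite{GLX}.
\end{ex}

\begin{ex}
Let $\g$ be of type $B_2$, with $\alpha_1$ long. Take $I=\{1\}$ and $\kappa(\alpha_1)=\omega_2$. Then $\mathbb E_I=\C^\times/q^{2\Z}$, and $\bar\kappa(q^{-\alpha_2})$ is the non-trivial class of $q^{-1}$. Applying $\Gamma_{[\zeta]}$ to the inclusion $M(-\alpha_2)\subseteq M(0)$ gives
\[
M(-\alpha_2,\zeta')\subseteq M(0,\zeta),\qquad\text{where }\zeta'(e_1)=q^{-1}\zeta(e_1).
\]
So $M(0,\zeta)$ has a composition factor with no non-zero Whittaker vector of class $[\zeta]$. Thus the factor $\bar\kappa(\nu\la^{-1})$ in Theorem~\ref{thm:mult} cannot be omitted.
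\end{ex}

\end{document}
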